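\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the existence of the free energy for heavy-tailed spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jagannath and Lopatto that the quenched free energy of a mean-field spin glass converges when the couplings are symmetric and have a power law tail of index $\alpha\in(1,2)$. An approximate integration by parts formula allows us to apply the Guerra--Toninelli interpolation directly to the heavy-tailed couplings, with no truncation and no auxiliary sparse model.
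\end{abstract}

\maketitle

\section{Introduction}

The L\'evy spin glass of Cizeau and Bouchaud \cite{CB} is the analogue of the Sherrington--Kirkpatrick model in which the couplings have a power law tail and infinite variance. Jagannath and Lopatto \cite{JL} proved that its quenched free energy has a thermodynamic limit, and Chen, Kim, and Sen \cite{CKS} later gave a second proof. Both arguments pass through a chain of three approximating models, which ends with a spin glass on a sparse random multigraph. The purpose of this note is to show that one interpolation, carried out on the original model, is enough.

The setting is that of \cite{JL}. Let $\alpha\in(1,2)$ and $C_0>0$, and let $J$ be a symmetric random variable satisfying
\begin{equation}\label{e:tail}
\P\big(|J|\ge s\big)=C_0s^{-\alpha}\qquad\text{for all } s>1.
\end{equation}
Then $\E|J|<\infty$. Apart from symmetry, nothing is assumed about the law of $J$ on $[-1,1]$. Given independent copies $\{J_{ij}\}_{1\le i<j\le N}$ of $J$ and an inverse temperature $\beta>0$, set
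\begin{equation}\label{e:model}
Z_N(\beta)=\sum_{\sigma\in\{-1,+1\}^N}\exp\bigg(\frac{\beta}{N^{1/\alpha}}\sum_{1\le i<j\le N}J_{ij}\sigma_i\sigma_j\bigg),
\qquad
F_N(\beta)=\frac1N\,\E\big[\log Z_N(\beta)\big].
\end{equation}

Our main goal is the following statement. Its first sentence is \cite[Theorem 1.1]{JL}, and its second is a by-product of the proof.

\begin{theorem}\label{t:main}
Let $\alpha\in(1,2)$ and $\beta>0$. As $N\to\infty$, the sequence $F_N(\beta)$ converges to a finite limit $F(\beta)$. Moreover, there is a constant $C(\alpha,\beta,C_0)$ such that $F(\beta)\ge F_n(\beta)-Cn^{1-2/\alpha}$ for all $n\ge1$.
\end{theorem}

For completeness, we also prove that the free energy is self-averaging. The two proofs are independent.

\begin{theorem}\label{t:concentration}
Let $\alpha\in(1,2)$ and $\beta>0$. There is a constant $C(\alpha,\beta,C_0)$ such that, for all $N\ge1$ and $t>0$,
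\begin{equation}\label{e:concentration}
\P\Big(\big|N^{-1}\log Z_N(\beta)-F_N(\beta)\big|>t\Big)\le CN^{1-\alpha}t^{-\alpha}.
\end{equation}
\end{theorem}

In the November 2022 version of \cite[Theorem 1.2]{JL}, the right side is $CN^{1-\alpha+\delta}t^{-2}$ with $\delta>0$ arbitrary. That bound follows from \eqref{e:concentration} for $t\le N^{\delta/(2-\alpha)}$, and in particular for $t\le1$. Some restriction on $t$ is necessary, because $\log Z_2(\beta)=\log\big(4\cosh(2^{-1/\alpha}\beta J_{12})\big)$ has a tail of order $t^{-\alpha}$.

Here is the idea behind Theorem~\ref{t:main}. In the Gaussian case, one varies the variances of the couplings linearly and computes the derivative of the free energy by integration by parts. We instead take couplings $X=\beta a^{1/\alpha}J$ and vary $a$ linearly. Outside a small interval around the origin, the density of $X$ is exactly proportional to $a$. This gives
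\[
\E\big[X\tanh(h+X)\big]\approx\alpha a\,\E\big[\psi(h+X)\big]
\]
for an explicit function $\psi$ that does not depend on $a$. For Gaussian couplings, the role of $\psi$ is played by $1-\tanh^2$. Our $\psi$ is a positive combination of the functions $1-\tanh^{2p}$, and the usual Cauchy--Schwarz argument applies to each of them. Finally, we compare the system with many blocks of a fixed size, so no subadditivity lemma is needed.

\subsection*{Previous work}
The proof in \cite{JL} discards the small couplings, fixes the number of edges, and passes to a multigraph. It then applies the combinatorial interpolation of Bayati, Gamarnik, and Tetali \cite{BGT} and a subadditivity theorem of de Bruijn and Erd\H{o}s. The proof in \cite{CKS} discards the small couplings, passes to a Viana--Bray model and then to its Poissonian version, and applies an interpolation of Franz--Leone type \cite{FL}. That paper also contains much that we do not address, including general regularly varying tails and a variational formula for the limit. Its authors point to the lack of a smart path and of integration by parts as a main obstacle in this model.

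Our interpolation is that of Guerra and Toninelli \cite{GT}, with square roots replaced by $\alpha$-th roots. Approximate integration by parts was used for light-tailed couplings by Carmona and Hu \cite{CH}. The function $\psi$ is a multiple of the fractional Laplacian of $\log\cosh$, and Lemma~\ref{l:ibp} is an elementary approximate form of the Stein identity for symmetric stable laws. Estimates of this kind, with the same error exponent for Pareto variables, appear in the work of Xu \cite{Xu}. The expansion in even powers of two-point functions is standard for diluted models \cite{FL}; a series like \eqref{e:series} appears in \cite[Section 3]{GTVB}, and Starr and Vermesi \cite{SV} treat infinitely divisible couplings in this way. The inequality \eqref{e:sign} is an instance of the concavity condition isolated by Salez \cite{Salez}. Our contribution is the observation that these ingredients fit together without any change to the model.

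\subsection*{Outline}
Section~\ref{s:reduction} deduces Theorem~\ref{t:main} from a comparison with independent blocks, Lemma~\ref{l:main}. That lemma is proved in Section~\ref{s:interpolation}, and Theorem~\ref{t:concentration} in Section~\ref{s:concentration}.

\subsection*{Notation}
We drop $\beta$ from $Z_N(\beta)$ and $F_N(\beta)$. The constant $C$, whose value varies between occurrences, depends only on $\alpha$, $\beta$, and $C_0$. The same holds for the constants implicit in $O(\cdot)$.

\section{Reduction to a Block Comparison}\label{s:reduction}

The next lemma compares the system of size $N$ with $k$ independent systems of size $n$, together with $r$ free spins.

\begin{lemma}\label{l:main}
Let $1\le n\le N$, and write $N=kn+r$ with integers $k\ge1$ and $0\le r<n$. Then
\begin{equation}\label{e:main}
-Cn^{1-2/\alpha}\le F_N-\frac{knF_n+r\log2}{N}\le C.
\end{equation}
\end{lemma}

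\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $F_1=\log2$, the case $n=1$ of \eqref{e:main} shows that the sequence $F_N$ is bounded. For fixed $n$, we have $kn/N\to1$ and $r/N\to0$ as $N\to\infty$, so
\[
\liminf_{N\to\infty}F_N\ge F_n-Cn^{1-2/\alpha}.
\]
As $\alpha<2$, taking the upper limit in $n$ gives $\liminf_N F_N\ge\limsup_nF_n$. Hence the limit exists, and the display is the claimed bound on it.
\end{proof}

\section{Interpolation}\label{s:interpolation}

We first treat a single coupling, and then prove Lemma~\ref{l:main}.

\subsection{Integration by parts}
For $s\ge0$ and $h\in\R$, define
\[
g(s,h)=\frac{\tanh(h+s)-\tanh(h-s)}{2},
\qquad
\psi(h)=C_0\beta^\alpha\int_0^\infty g(s,h)\,s^{-\alpha}\,ds.
\]
The function $\tanh$ and its first two derivatives are bounded by $1$ in absolute value, so $|g|$ and $|\partial_hg|$ are at most $\min(s,1)$. Since $1<\alpha<2$, the integral $\int_0^\infty\min(s,1)s^{-\alpha}\,ds$ is finite. Thus $\psi$ is bounded and Lipschitz.

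With $\tau=\tanh s$ and $m=\tanh h$, the addition formula and the geometric series give
\[
g(s,h)=\frac{\tau(1-m^2)}{1-\tau^2m^2}=\sum_{p=1}^\infty(1-\tau^2)\tau^{2p-1}\big(1-m^{2p}\big).
\]
All terms are nonnegative. Integrating them one at a time, we find constants $w_p\ge0$ such that
\begin{equation}\label{e:series}
\psi(h)=\sum_{p=1}^\infty w_p\big(1-\tanh^{2p}h\big),
\qquad
\sum_{p=1}^\infty w_p=\psi(0)<\infty.
\end{equation}

\begin{lemma}\label{l:ibp}
Let $a\in(0,1]$ and $X=\beta a^{1/\alpha}J$. Uniformly in $h\in\R$,
\[
\frac{\E\big[X\tanh(h+X)\big]}{\alpha a}=\E\big[\psi(h+X)\big]+O\big(a^{2/\alpha-1}\big).
\]
\end{lemma}

\begin{proof}
By symmetry, $\E[X\tanh(h+X)]=\E\big[|X|\,g(|X|,h)\big]$. Put $\rho=\beta a^{1/\alpha}$. By \eqref{e:tail}, the variable $|X|$ has density $\alpha aC_0\beta^\alpha s^{-1-\alpha}$ on $(\rho,\infty)$. Therefore
\[
\E\big[X\tanh(h+X)\big]-\alpha a\,\psi(h)
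=\E\big[|X|\,g(|X|,h)\one_{|X|\le\rho}\big]-\alpha aC_0\beta^\alpha\int_0^\rho g(s,h)\,s^{-\alpha}\,ds.
\]
Since $|g(s,h)|\le s$, the right side is $O(\rho^2+a\rho^{2-\alpha})=O(a^{2/\alpha})$. It remains to divide by $\alpha a$ and note that, because $\psi$ is Lipschitz and $\alpha>1$,
\[
\big|\E[\psi(h+X)]-\psi(h)\big|\le C\,\E|X|\le Ca^{1/\alpha}\le Ca^{2/\alpha-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{l:main}}
Partition $\{1,\dots,N\}$ into $k$ blocks of size $n$ and $r$ blocks of size $1$. For $1\le i,j\le N$, let $b_{ij}=1/|B|$ if $i$ and $j$ belong to the same block $B$, and $b_{ij}=0$ otherwise. Each row of the symmetric matrix $(b_{ij})$ sums to $1$, so
\begin{equation}\label{e:rows}
\sum_{i,j=1}^N\Big(\frac1N-b_{ij}\Big)=0,
\qquad
\sum_{i<j}\Big|\frac1N-b_{ij}\Big|\le N.
\end{equation}
For $t\in[0,1]$ and $i<j$, set
\[
a_{ij}=(1-t)b_{ij}+\frac tN,\qquad
X_{ij}=\beta a_{ij}^{1/\alpha}J_{ij},\qquad
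\phi(t)=\E\log\sum_\sigma\exp\Big(\sum_{i<j}X_{ij}\sigma_i\sigma_j\Big).
\]
Then $\phi(1)=NF_N$. At $t=0$ the blocks do not interact, and $\phi(0)=knF_n+r\log2$. Since $\E|J|<\infty$, dominated convergence shows that $\phi$ is continuous on $[0,1]$ and can be differentiated under the expectation on $(0,1)$. It therefore suffices to prove that
\begin{equation}\label{e:goal}
-CNn^{1-2/\alpha}\le\phi'(t)\le CN\qquad\text{for }0<t<1.
\end{equation}

Fix such a $t$, and note that $0<a_{ij}\le1/n$ for all $i<j$. Let $\langle\cdot\rangle$ be the Gibbs average for the couplings $X_{ij}$, and let $m_{ij}=\langle\sigma_i\sigma_j\rangle$. We have
\[
\phi'(t)=\sum_{i<j}\Big(\frac1N-b_{ij}\Big)\frac{\E[X_{ij}m_{ij}]}{\alpha a_{ij}}.
\]
Splitting the partition function according to the value of $\sigma_i\sigma_j$ gives
\[
m_{ij}=\frac{Z_+e^{X_{ij}}-Z_-e^{-X_{ij}}}{Z_+e^{X_{ij}}+Z_-e^{-X_{ij}}}=\tanh(h_{ij}+X_{ij}),
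\qquad h_{ij}=\frac12\log\frac{Z_+}{Z_-},
\]
where $Z_+,Z_->0$ depend only on the couplings other than $X_{ij}$. We may thus apply Lemma~\ref{l:ibp} conditionally on $h_{ij}$. Using \eqref{e:series} for the main term and \eqref{e:rows} to sum the errors, we obtain
\begin{equation}\label{e:derivative}
\phi'(t)=\sum_{p=1}^\infty w_p\,\E[D_p]+O\big(Nn^{1-2/\alpha}\big),
\qquad
D_p=\sum_{i<j}\Big(\frac1N-b_{ij}\Big)\big(1-m_{ij}^{2p}\big).
\end{equation}

By \eqref{e:rows}, we have $D_p\le N$. For a lower bound, draw $2p$ independent replicas $\sigma^1,\dots,\sigma^{2p}$ from the Gibbs measure and put $\pi_i=\sigma_i^1\cdots\sigma_i^{2p}$, so that $m_{ij}^{2p}=\langle\pi_i\pi_j\rangle$. Since $m_{ii}=1$, we may add the diagonal terms to $D_p$. The identity in \eqref{e:rows} then gives
\begin{equation}\label{e:sign}
2D_p=\sum_{i,j=1}^N\Big(b_{ij}-\frac1N\Big)\langle\pi_i\pi_j\rangle
=\bigg\langle\sum_B\frac1{|B|}\Big(\sum_{i\in B}\pi_i\Big)^2-\frac1N\Big(\sum_{i=1}^N\pi_i\Big)^2\bigg\rangle\ge0,
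\end{equation}
where the last step is the Cauchy--Schwarz inequality, with $\sum_B|B|=N$. Hence the series in \eqref{e:derivative} lies between $0$ and $\psi(0)N$. This proves \eqref{e:goal}, and with it the lemma. \qed

\section{Self-Averaging}\label{s:concentration}

We use the following consequence of the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. If $\xi_1,\dots,\xi_M$ are independent and square integrable, and $f$ is $1$-Lipschitz in each coordinate, then $\Var f(\xi_1,\dots,\xi_M)\le\sum_{\ell}\Var\xi_\ell$.

\begin{proof}[Proof of Theorem~\ref{t:concentration}]
Let $X_{ij}=\beta N^{-1/\alpha}J_{ij}$, $u=Nt$, and $\theta=Nu^{-\alpha}=N^{1-\alpha}t^{-\alpha}$. By \eqref{e:tail}, we have $\P(|X_{ij}|>s)\le\beta^\alpha N^{-1}s^{-\alpha}$ for all $s>0$. Integrating this bound gives a constant $C_1(\alpha,\beta)$ such that
\[
\sum_{i<j}\P\big(|X_{ij}|>u\big)\le C_1\theta,\qquad
\sum_{i<j}\E\big[|X_{ij}|\one_{|X_{ij}|>u}\big]\le C_1\theta u,\qquad
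\sum_{i<j}\E\big[X_{ij}^2\one_{|X_{ij}|\le u}\big]\le C_1\theta u^2.
\]
We prove \eqref{e:concentration} with $C=5C_1$. We may assume that $C_1\theta\le1/2$, as the claim is otherwise trivial.

The variable $Y=\log Z_N$ is $1$-Lipschitz in each $X_{ij}$. Let $Y'$ be the same function evaluated at the couplings $X_{ij}\one_{|X_{ij}|\le u}$. The three bounds above give, respectively,
\[
\P(Y\ne Y')\le C_1\theta,\qquad|\E Y-\E Y'|\le u/2,\qquad\Var Y'\le C_1\theta u^2.
\]
By Chebyshev's inequality,
\[
\P\big(|Y-\E Y|>u\big)\le\P(Y\ne Y')+\P\big(|Y'-\E Y'|>u/2\big)\le5C_1\theta.\qedhere
\]
\end{proof}

\end{document}
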